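\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}

\begin{document}
\title[Genus bounds by a determinantal count]{Genus bounds for subvarieties of generic hypersurfaces by a determinantal count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of H. Clemens places the subvarieties of low genus of a generic
hypersurface of large degree inside the locus swept out by lines. We give a
short, self-contained proof. The second-order invariant and the integrability
theorem at the center of the original argument are replaced by the formula for
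the codimension of the set of matrices of bounded rank.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is a simpler proof of a known bound. Let
$X_F\subset\PP^n$ be a generic hypersurface of degree $d$, and let $Y_F\to X_F$
be a desingularization of a $k$-dimensional subvariety. The main theorem of
\cite{C} says that, if $\omega_{Y_F}(a)$ has no sections for some $a\geq0$ and
$d$ is large enough, then $Y_F$ maps into the union of the lines on $X_F$.

The argument, whose outline goes back to C. Voisin \cite{V}, has three steps.
First, the failure of adjunction to produce a section singles out a line $l$
through a general point $x$ of the subvariety. Second, $l$ has contact of order
at least $d$ with $X_F$ at $x$. Third, adjunction on the space of such
osculating lines forces $l\subset X_F$. The difficulty lies in the second step.
In \cite{C} it is handled by proving that a certain distribution is integrable.
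This takes a formula for a Lie bracket, two applications of that formula, and a
lemma on the coranks of alternating maps.

We do the second step by counting dimensions once. Fix $x$ and $l$, and consider
all the equations $F$ that give rise to this pair. Their restrictions $F|_l$
fill out a variety $B$ of binary forms. The property that defines $l$ bounds the
rank of the $n-1$ normal derivatives of $F$ along $l$, taken modulo the tangent
space of $B$. But the coefficients of these derivatives and those of $F|_l$ are
independent coordinates of $F$. So the rank bound confines $F$ to a
determinantal locus of known codimension. This locus is too small to hold all
our equations unless
\[
a+\dim B\leq1,
\]
and the contact statement follows at once.

The closest earlier proof is that of Clemens and Z. Ran \cite{CR}, who improve
the bound of \cite{C} and shorten the bracket argument but keep all of its parts
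\cite[\S6]{CR}. Integrability is also the method of G. Pacienza \cite{P} and of
the recent extension to complete intersections \cite{BP}. According to
\cite{BP}, T. Abe's improvement \cite{A} of the case $a=0$ refines the same
approach; we have not compared our argument with his. I. Coskun and E. Riedl
\cite{CoR} obtain results of this kind for curves by another route, which
passes through a classification of certain subvarieties of Grassmannians.

The nearest precedent for our count is in \cite[\S3.1]{LZ}, which follows
\cite{Y}. There the family is tangent to \emph{every} form vanishing on $l$. One
first shows that it is stable under adding such forms, and can then take the
normal derivatives to be general. Lemma \ref{count} below needs neither this
tangency nor this stability. The ideas of our first and third steps, and the
invariance argument in Corollary \ref{contact}, are taken from
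\cite{E,V,C,CR}. We prove everything that we use from those papers.

\subsection{The setting}

We work over $\CC$, with $n\geq2$ and $d\geq1$. Put
\[
M^r=H^0(\OO_{\PP^n}(r)),\qquad S=M^d-\{0\},\qquad N=\dim S .
\]
The universal hypersurface $X\subset\PP^n\times S$ is smooth. Let $G$ be the
Grassmannian of lines and $L=\{(l,x):x\in l\}\subset G\times\PP^n$. Then $L$ has
dimension $2n-1$ and is homogeneous under $GL(n+1)$. We omit pull-backs from the
notation, and a twist $(a)$ always refers to $\OO_{\PP^n}(a)$.

Write $M^r_x$ and $M^r_l$ for the spaces of forms of degree $r$ vanishing at the
point $x$ and on the line $l$. The ideals of $x$ and $l$ are generated by linear
forms, so
\begin{equation}\label{linear}
M^d_x=M^{d-1}\cdot M^1_x,\qquad M^d_l=M^{d-1}\cdot M^1_l .
\end{equation}
The spaces $M^1_x$ and $M^1_l$ are the fibers of sub-bundles $M^1_{\PP^n}$ and
$M^1_G$ of trivial bundles, with determinants $\OO_{\PP^n}(-1)$ and $\OO_G(-1)$.

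\subsection{Versal families}

\begin{definition}
A \emph{versal sub-family of $k$-folds} consists of an \'etale map $S'\to S$, a
smooth projective family $Y/S'$ of fiber dimension $k$ on which $GL(n+1)$ acts,
and an equivariant map
\[
f=(\tilde x,\tilde F):Y\to X
\]
over $S$ which is generically injective on the general fiber $Y_F$.
\end{definition}

Of the last condition we use only that $f$ is generically an immersion. Since
$GL(n+1)$ is connected, we may treat each component of $Y$ separately. So we take
$Y$ to be irreducible, of dimension $N+k$.

\subsection{The Main Theorem}

\begin{theorem}\label{MT}
Let $Y/S'$ be a versal sub-family of $k$-folds whose general fiber satisfies
\begin{equation}\label{van}
h^0(\omega_{Y_F}(a))=0
\end{equation}
for some integer $a\geq0$. If
\begin{equation}\label{bound}
d+a\geq\frac{3n-k+1}{2},
\end{equation}
then for every $(x,F)\in f(Y)$ there is a line $l$ with $x\in l\subset X_F$.
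\end{theorem}

This contains \cite[Theorem 1.1]{C}, which has the two further hypotheses
\[
d+a\geq\frac{7n-3k-3}{4},\qquad \frac{d(d+1)}2\geq3n-k-1 .
\]
The first of these was removed, for $d\geq n$, in \cite[Theorem 0.1]{CR}. We
need neither.

From now on we assume the hypotheses of Theorem \ref{MT} and put
\[
h=n-1-k,\qquad s=d+a-n-1 .
\]
Thus $h=\dim X-\dim Y$, adjunction gives $\omega_X(a)=\OO_X(s)$, and
\eqref{bound} reads
\begin{equation}\label{h2s}
h\leq2s .
\end{equation}
In particular $s\geq0$. Let $Y^0\subset Y$ be the set of points at which $f$ is
an immersion and whose fiber satisfies \eqref{van}. It is open, dense and
invariant.

\section{Lifting a versal family to the space of lines}

\subsection{Positivity and adjunction}

One lemma serves for both the first and the third step.

\begin{lemma}\label{adj}
Let $V$ be a smooth variety, projective over $X$, and let
$g:Y\dashrightarrow V$ be a rational lifting of $f$ that is defined at
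$y\in Y^0$. Let $\EE$ be a sub-bundle of a trivial bundle on $V$ such that
$\omega_V(a)\otimes\det\EE$ is globally generated. Then no homomorphism
$\EE\to T_V$ maps $\EE|_{g(y)}$ onto the normal space
$T_V|_{g(y)}/g_*(T_Y|_y)$.
\end{lemma}

\begin{proof}
Suppose one does. Since $f$ is an immersion at $y$, so is $g$, and the normal
space has dimension $c=\dim V-\dim Y$. Let $e$ be the rank of $\EE$. As
$\EE^\vee$ is globally generated, so is
\[
\textstyle\bigwedge^c\EE\otimes\omega_V(a)\cong
\bigwedge^{e-c}\EE^\vee\otimes\omega_V(a)\otimes\det\EE .
\]
Contraction followed by pull-back of forms gives a map
\[
\textstyle g^*\bigl(\bigwedge^c\EE\otimes\omega_V(a)\bigr)\longrightarrow
g^*\Omega_V^{\dim Y}(a)\longrightarrow\omega_Y(a).
\]
It is non-zero at $y$, because some $c$ vectors of $\EE|_{g(y)}$ map to a basis
of the normal space. So we get a section of $\omega_Y(a)$ on the domain of $g$
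that does not vanish at $y$. Since $Y$ is smooth and $V$ is projective over $X$,
the complement of this domain has codimension at least two, and the section
extends to $Y$. Its restriction to the fiber $Y_F$ through $y$ contradicts
\eqref{van}, since $\omega_Y|_{Y_F}\cong\omega_{Y_F}$.
\end{proof}

\subsection{A lemma from linear algebra}

The following is a version of \cite[Lemma 2.2]{C} and \cite[Lemma 3.2]{CR}.

\begin{lemma}\label{line}
Let $T\subset M^d_x$ be a subspace of codimension at most $2s$ such that
\begin{equation}\label{nofill}
T+P_1M^1_x+\dots+P_sM^1_x\neq M^d_x
\quad\text{for all }P_1,\dots,P_s\in M^{d-1}.
\end{equation}
Then exactly one line $l$ through $x$ satisfies
\begin{equation}\label{special}
\dim\frac{M^d_x}{T+M^d_l}\geq s+1 .
\end{equation}
\end{lemma}

\begin{proof}
The hypotheses force $s\geq1$. Put $I_j=T+\sum_{i\leq j}P_iM^1_x$. Let
$U\subset(M^{d-1})^s$ be the dense open set of tuples for which, in every
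ordering, each $I_j$ has the largest possible dimension. For a tuple in $U$, the
number $\dim I_j/I_{j-1}$ is the largest rank of a map $M^1_x\to M^d_x/I_{j-1}$
given by multiplication by a form of degree $d-1$. So these $s$ numbers are
non-increasing, and they are positive by \eqref{linear} and \eqref{nofill}.
Their sum is less than $2s$, so the last one is $1$.

Hence all the multiplication maps
\[
m_P:M^1_x\to M^d_x/I_{s-1},\qquad P\in M^{d-1},
\]
have rank at most one, and $K=\ker m_{P_s}$ is a hyperplane in $M^1_x$. For
general $P$ we have $PM^1_x\not\subset I_s$, so $m_P$ and $m_{P_s}$ are maps of
rank one with different images. Their sum $m_{P+P_s}$ has rank at most one, so
they have the same kernel. By linearity every $m_P$ kills $K$. Thus
\[
K\subset\{A\in M^1_x:AM^{d-1}\subset I_{s-1}\}
\subset\{A\in M^1_x:AM^{d-1}\subset I_s\}\neq M^1_x,
\]
and both inclusions are equalities. The first description of $K$ does not
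involve $P_s$, and the second is symmetric in $P_1,\dots,P_s$. So $K$ is
independent of each $P_i$, and is therefore constant on $U$.

Write $K=M^1_l$. Then $T+M^d_l\subset I_s$ for every tuple in $U$. If
\eqref{special} failed, $M^d_x/(T+M^d_l)$ would be spanned by $s$ products
$P_iA_i$ with $A_i\in M^1_x$. This is an open condition, so we could take
$(P_1,\dots,P_s)\in U$. Then $I_s=M^d_x$, contrary to \eqref{nofill}.

Finally, if $l'\neq l$ passes through $x$, then $M^d_l+M^d_{l'}=M^d_x$ by
\eqref{linear}. So
\[
\frac{M^d_x}{T}\longrightarrow
\frac{M^d_x}{T+M^d_l}\oplus\frac{M^d_x}{T+M^d_{l'}}
\]
is onto. The source has dimension at most $2s$, so $l'$ does not satisfy
\eqref{special}.
\end{proof}

\subsection{The lifting}

Let $y\in Y^0$ and $f(y)=(x,F)$. The tangent space to the fiber of $X\to\PP^n$
at $(x,F)$ is $M^d_x$. It contains the \emph{vertical tangent space}
\[
T(y)=\tilde F_*\bigl(\ker\tilde x_*|_y\bigr).
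\]
By equivariance $\tilde x$ is a submersion. So $M^d_x/T(y)$ is the normal space
of $f$ at $y$, and has dimension $h$.

\begin{corollary}\label{lift}
After shrinking $Y^0$ to a dense invariant open set, $f$ lifts to an equivariant
immersion
\[
g=(\tilde l,\tilde x,\tilde F):Y^0\to L\times S
\]
such that \eqref{special} holds with $T=T(y)$ and $l=\tilde l(y)$ for all
$y\in Y^0$.
\end{corollary}

\begin{proof}
Take $V=X$ and $\EE=(M^1_{\PP^n})^{\oplus s}$, so that
$\omega_X(a)\otimes\det\EE$ is trivial. Lemma \ref{adj}, applied to the
homomorphisms $(A_i)\mapsto\sum P_iA_i$, shows that each $T(y)$ satisfies
\eqref{nofill}. By \eqref{h2s} and Lemma \ref{line}, the pairs $(y,l)$ with
$\tilde x(y)\in l$ that satisfy \eqref{special} map bijectively to $Y^0$. They
form a closed invariant subset of $Y^0\times G$. As we are in characteristic
zero, this subset is the graph of an equivariant rational map $\tilde l$.
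Replace $Y^0$ by the domain of $\tilde l$.
\end{proof}

Since $L$ is homogeneous, $(\tilde l,\tilde x):Y^0\to L$ is a surjective
submersion.

\section{Line contact for the lifted family}

\subsection{The determinantal count}

Fix $(l,x)\in L$, and choose coordinates with
\[
x=[1,0,\dots,0],\qquad l=\{X_2=\dots=X_n=0\}.
\]
Let $W=M^d_x/M^d_l$. This is the $d$-dimensional space of forms of degree $d$ in
$X_0,X_1$ that are divisible by $X_1$. Let $Z$ be a component of the fiber of
$Y^0\to L$ over $(l,x)$. It is smooth, and $\tilde F$ immerses it in $M^d_x$
with codimension
\begin{equation}\label{codimZ}
(N-1)-\bigl(N+k-(2n-1)\bigr)=n-1+h .
\end{equation}
Let $B\subset W$ be the closure of $\{\tilde F(z)|_l:z\in Z\}$, and let
$b=\dim B$.

We use the classical fact \cite[Proposition 12.2]{H} that, for
$0\leq r\leq\min(p,q)$, the $p\times q$ matrices of rank at most $r$ form a
variety of codimension $(p-r)(q-r)$.

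\begin{lemma}\label{count}
We have $a+b\leq1$.
\end{lemma}

\begin{proof}
Suppose that $a+b\geq2$. For $F\in M^d_x$ and $2\leq i\leq n$ put
\[
w_i(F)=\Bigl(X_1\frac{\partial F}{\partial X_i}\Bigr)\Big|_l\in W .
\]
The linear map
\[
\phi:M^d_x\to W\times W^{n-1},\qquad
F\mapsto\bigl(F|_l;\,w_2(F),\dots,w_n(F)\bigr),
\]
is onto. Indeed, if $F_0\in W$ and $F_2,\dots,F_n$ are forms of degree $d-1$ in
$X_0,X_1$, then $\phi$ sends $F_0+\sum_{i\geq2}X_iF_i$ to
$(F_0;X_1F_2,\dots,X_1F_n)$.

Let $z\in Z$ be general and $F=\tilde F(z)$. By Corollary \ref{lift}, the image
$\overline T$ of $T(z)$ in $W$ satisfies
\[
\dim\overline T\leq d-s-1=n-a .
\]
By generic smoothness of $Z\to B$, the point $F|_l$ is a smooth point of $B$,
and $\overline T$ contains the tangent space $\Theta$ of $B$ there. Also, the
substitutions $X_i\mapsto X_i+tX_1$ fix $x$. So by equivariance $T(z)$ contains
$X_1\,\partial F/\partial X_i$, and $\overline T$ contains $w_i(F)$. Hence the
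classes of $w_2(F),\dots,w_n(F)$ in $W/\Theta$ are the columns of a
$(d-b)\times(n-1)$ matrix of rank at most
\[
r=n-a-b .
\]
Here $r\geq0$ because $\Theta\subset\overline T$, and the two numbers
\[
(d-b)-r=s+1,\qquad (n-1)-r=a+b-1
\]
are positive.

The space $\Theta$ depends only on the point $F|_l$ of $B$. So, over each smooth
point of $B$, the rank condition cuts out a subset of $W^{n-1}$ of codimension
$(s+1)(a+b-1)$. The union of these subsets is a locally closed set
$D\subset W\times W^{n-1}$ of codimension
\[
(d-b)+(s+1)(a+b-1)=n+s(a+b),
\]
where we have used $d=n+1+s-a$. Since $\phi$ is linear and onto, $\phi^{-1}(D)$
has the same codimension in $M^d_x$. It contains $\tilde F(z)$ for general
$z\in Z$, so \eqref{codimZ} gives
\[
n-1+h\geq n+s(a+b)\geq n+2s .
\]
This contradicts \eqref{h2s}.
\end{proof}

\subsection{The lines osculate}

\begin{corollary}\label{contact}
Let $(l,x,F)\in g(Y^0)$. Then $F|_l$ vanishes to order at least $d$ at $x$. If
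$a>0$, then $F|_l=0$.
\end{corollary}

\begin{proof}
Choose $Z$ to contain a point that maps to $(l,x,F)$, so that $F|_l\in B$. The
scalars and the substitutions $X_0\mapsto X_0+tX_1$ form connected groups fixing
$(l,x)$. They therefore preserve $Z$ and $B$. In particular $B$ is an
irreducible cone. If $b=0$, as must be the case when $a>0$, then $B=\{0\}$.
Otherwise $b=1$ and $B=\CC F_0$ for a non-zero form $F_0$. The zeros of $F_0$ on
the affine line $l-\{x\}$ form a finite set stable under all translations. So
there are none, and $B=\CC X_1^d$.
\end{proof}

\section{From osculating lines to lines on the hypersurface}

\subsection{The canonical bundle of the osculation space}

Let $\Delta_d\subset L\times S$ be the set of $(l,x,F)$ such that $F|_l$
vanishes to order at least $d$ at $x$. It is the zero locus of the tautological
section of the rank $d$ bundle whose fiber at $(l,x)$ is
\[
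H^0(\OO_l(d))\big/H^0(\OO_l(d)(-d\cdot x)).
\]
Since $M^d$ maps onto each fiber, $\Delta_d$ is smooth over $L$ and has
dimension $N+2n-1-d$. It is projective over $X$. The order of vanishing at $x$
filters the bundle, with quotients $\omega_{L/G}^{\otimes i}(d)$ for
$0\leq i<d$. We have $\omega_G=\OO_G(-n-1)$, and the relative Euler sequence
gives $\omega_{L/G}=\OO_G(1)\otimes\OO_{\PP^n}(-2)$. So, by adjunction,
\begin{equation}\label{canon}
\omega_{\Delta_d}
=\omega_G\otimes\omega_{L/G}^{\otimes\left(1+\binom d2\right)}(d^2)
=\OO_G\Bigl(\tbinom d2-n\Bigr)\otimes\OO_{\PP^n}(d-2).
\end{equation}

\subsection{Proof of the Main Theorem}

The set of $(x,F)$ such that $x$ lies on a line of $X_F$ is closed in $X$. So it
is enough to show that $F|_l=0$ whenever $(l,x,F)=g(y)$ with $y\in Y^0$. For
$a>0$ this is part of Corollary \ref{contact}.

Let $a=0$. By the same corollary, $g$ immerses $Y^0$ in $\Delta_d$, with
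codimension $c=2n-1-d-k$. From \eqref{bound} we get
\begin{equation}\label{last}
0\leq n+c=3n-k-1-d\leq d-2\leq\tbinom d2 .
\end{equation}

Suppose that $F|_l\neq0$. Then the tangent space to the fiber of $\Delta_d\to L$
at $g(y)$ is $M^d_l\oplus\CC F$. It maps onto the normal space of $g$ at $y$,
because $Y^0\to L$ is a submersion. The vector $F$ is tangent to the orbit of
the scalars, so it maps to zero. Hence $M^d_l$ maps onto the normal space. By
\eqref{linear} there are then $P_1,\dots,P_c\in M^{d-1}$ for which
\[
\EE=(M^1_G)^{\oplus c}\longrightarrow T_{\Delta_d},\qquad
(A_i)\longmapsto\sum P_iA_i,
\]
maps $\EE|_{g(y)}$ onto the normal space. On the other hand, by \eqref{canon}
and \eqref{last},
\[
\omega_{\Delta_d}\otimes\det\EE
=\OO_G\Bigl(\tbinom d2-n-c\Bigr)\otimes\OO_{\PP^n}(d-2)
\]
is globally generated. This contradicts Lemma \ref{adj} with $V=\Delta_d$. So
$F|_l=0$, and Theorem \ref{MT} is proved. \qed

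\end{document}
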